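\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\x}{{\bf x}}
\newcommand{\bxi}{{\boldsymbol\xi}}

\begin{document}

\title{Geometric models of (d+1)-dimensional anisotropic relativistic
rotating oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The relativistic rotating oscillators are extended to static backgrounds
without spherical symmetry, depending on $d$ arbitrary frequencies and one
deformation parameter. The Klein-Gordon equation is solved for every mass by
a Bethe ansatz, which yields all the energy levels and a complete system of
normalized eigenfunctions. The nonrelativistic limit is the general
anisotropic harmonic oscillator. Outside a finite set of frequency ratios,
any static metric with modes of the same polynomial type is proved to have
the form found here.

Pacs 04.62.+v
\end{abstract}

A free particle on the anti-de Sitter (AdS) spacetime oscillates harmonically,
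and its scalar quantum modes have equally spaced energies \cite{AdS}. This
background is therefore a geometric model of relativistic oscillator (RO), in
which the metric alone does the work of the potential of the nonrelativistic
harmonic oscillator (NRHO).

Cot\u aescu found that AdS belongs to a larger family of solvable backgrounds,
the rotating RO, labeled by a frequency $\omega$ and a deformation parameter
$\epsilon$. He obtained their levels and normalized modes in any dimension
\cite{C}. Later work gave their radial supersymmetry and ladder operators
\cite{C2}. All these metrics are central and lead to the isotropic NRHO.
Starting from the relation between AdS and the Higgs oscillator \cite{EK},
Evnin, Demirchian and Nersessian constructed solvable backgrounds that are not
central, but their solution is for the massless field \cite{EDN}. On metrics of
Kerr-NUT-AdS type the massive equation separates \cite{KK}, although separation
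alone does not give the spectrum. Solvable anisotropic oscillators are also
known on curved surfaces, as nonrelativistic systems with an external potential
\cite{BH}. To our knowledge, no solvable geometric model has been given for the
general anisotropic NRHO.

Here we construct such models for any $d\ge2$ and any $d$ positive frequencies.
We derive their entire spectrum and their normalized modes for every mass
$M>0$ (with $\hbar=c=1$), the result of Ref.~\cite{C} being the case of equal
frequencies. We then calculate the nonrelativistic limit and its first
correction, and we end with a proof of uniqueness. The new elements are the
backgrounds, the solution of their Klein-Gordon equation and the uniqueness
property. The tools are known: the electrostatic problem of Stieltjes \cite{Sz},
the Richardson-Gaudin ansatz with its norm formula \cite{RG,Sk}, and Volkmer's
generalized sphero-conal harmonics \cite{V}. Related operators with polynomial
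eigenfunctions are studied in Refs.~\cite{BOZ,Il}.

Let the frequencies take the distinct values $\omega_1,\dots,\omega_s$ with
multiplicities $d_1,\dots,d_s$, so that $s=d$ in the fully anisotropic case.
We split the Cartesian coordinates as $\x=(\x_1,\dots,\x_s)$, with
$\x_a\in{\mathbb R}^{d_a}$, choose a deformation parameter $\omega_0\ge0$, and
put
\begin{equation}
\bxi=(\omega_1\x_1,\dots,\omega_s\x_s)\,,\qquad
\chi=1-\omega_0\,\x\cdot\bxi\,,\qquad C=\chi+\bxi^2\,.
\end{equation}
We also write $\Xi=\bxi\cdot\nabla$ and
$\Omega=\nabla\cdot\bxi=\sum_{a=1}^s d_a\omega_a$. The {\em anisotropic} RO
have the line elements
\begin{equation}\label{ds}
ds^2=\frac1\chi\left[\,C\,dt^2-d\x^2-\frac{(\bxi\cdot d\x)^2}{\chi}\right],
\end{equation}
where $t\in{\mathbb R}$ and $\x$ lies in the domain $D$ on which $\chi>0$.
The only critical point of $g_{00}=1+\bxi^2/\chi$ is the origin, where its
Hessian has the eigenvalues $2\omega_a^2$. Hence no change of the space
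coordinates removes the anisotropy. For $s=1$, the substitutions
$\omega_1=\omega$, $\omega_0=\epsilon^2\omega$, $\hat\omega=\epsilon\omega$ and
$|\x|=\hat\omega^{-1}\sin\hat\omega r$ give the metric of Ref.~\cite{C},
\begin{equation}
ds^2=\left(1+\epsilon^{-2}\tan^2\hat\omega r\right)(dt^2-dr^2)
-\hat\omega^{-2}\tan^2\hat\omega r\,d\theta^2\,.
\end{equation}
The metrics (\ref{ds}) have known Riemannian relatives. For $d=2$ and
$\omega_0>0$ the optical metric is that of the Poisson sphere of the Euler top
\cite{BF}. The Euclidean version of the bracket occurs on Lagrangian
submanifolds built from a quadric \cite{Mi}.

Consider first any static metric $ds^2=A\,dt^2-h_{ij}dx^idx^j$, and denote
$\mu=(\det h/A)^{1/2}$ and $G=A\,h^{-1}$. For a minimally coupled field
$\phi=\varphi(\x)e^{-iEt}$, the Klein-Gordon equation reads
\begin{equation}\label{H}
H\varphi=E^2\varphi\,,\qquad H=-L+M^2A\,,\qquad
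L=\mu^{-1}\partial_i\,\mu\,G^{ij}\partial_j\,,
\end{equation}
while the relativistic scalar product gives the normalization condition
\begin{equation}\label{sp}
2E\int_D d^dx\,\mu\,|\varphi|^2=1\,.
\end{equation}
In our case $h=\chi^{-1}({\bf 1}+\bxi\bxi^T/\chi)$ has the determinant
$C\chi^{-d-1}$ and the inverse $\chi({\bf 1}-\bxi\bxi^T/C)$. Consequently,
\begin{equation}\label{G}
A=1+\frac{\bxi^2}{\chi}\,,\qquad \mu=\chi^{-d/2}\,,\qquad
G=C\,{\bf 1}-\bxi\bxi^T\,,\qquad G\bxi=\chi\,\bxi\,.
\end{equation}

We assume for the moment that $\omega_0$ is positive and different from all the
frequencies. The remaining values will be treated afterwards. Define
\begin{equation}
\nu=\sqrt{M^2+\frac{d^2\omega_0^2}{4}}\,,\qquad
m=\nu+\frac{d\omega_0}{2}\,,\qquad k=\frac{m}{\omega_0}\,,\qquad
\psi=\chi^{k/2}\,,
\end{equation}
so that $m(m-d\omega_0)=M^2$. Since $\nabla\chi=-2\omega_0\bxi$, we have
$G\nabla\psi=-m\psi\,\bxi$, and therefore
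\begin{equation}
L\psi=-m\left[\Omega+\Xi\ln(\mu\psi)\right]\psi
=\left[-m\Omega+M^2\bxi^2/\chi\right]\psi\,.
\end{equation}
Thus $H\psi=(M^2+m\Omega)\psi$. With the weight
$w=\mu\psi^2=\chi^{\nu/\omega_0}$, which obeys $G\nabla\ln w=-2\nu\bxi$, it
follows that $\psi^{-1}H\psi=M^2+m\Omega+T$, where
\begin{equation}\label{T}
T=-w^{-1}\partial_i\,w\,G^{ij}\partial_j
=-\nabla\cdot C\,\nabla+\Xi\,(\Xi+\Omega+2\nu)\,.
\end{equation}
This operator does not raise the degree of a polynomial, which is the reason
why the models can be solved. As in Ref.~\cite{C}, we select the {\em regular}
modes, for which $\varphi/\psi$ is smooth up to the boundary of $D$. On smooth
functions $T$ is symmetric and nonnegative with respect to $w$. Indeed, the
boundary terms vanish because $\bxi$ is normal to the boundary and
$G\bxi=\chi\bxi$.

The angular variables of each block are separated with the harmonic polynomial
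\begin{equation}
{\cal Y}=\prod_{a=1}^s|\x_a|^{l_a}\,
Y^{d_a-1}_{l_a(\lambda_a)}(\x_a/|\x_a|)\,,
\end{equation}
formed with orthonormal spherical harmonics. If $d_a=1$ then $l_a=0,1$ is a
parity, and the corresponding factor is $1/\sqrt2$ or $x_a/\sqrt2$. The
component of $\nabla C$ in the block $a$ is
$2\omega_a(\omega_a-\omega_0)\x_a$. Hence $T{\cal Y}=\tau(l){\cal Y}$, with
\begin{equation}\label{tau}
\tau(l)=\Lambda(\Lambda+\Omega+2\nu+2\omega_0)-2\sum_{a=1}^s\omega_a^2l_a\,,
\qquad \Lambda=\sum_{a=1}^s\omega_al_a\,.
\end{equation}
The reduced operator $T_lF={\cal Y}^{-1}T({\cal Y}F)-\tau(l)F$ annihilates the
constants and satisfies
\begin{equation}\label{prod}
T_l(FF')=F\,T_lF'+F'\,T_lF-2G(F,F')\,,
\end{equation}
where $G(F,F')=G^{ij}\partial_iF\,\partial_jF'$. We let it act on polynomials
in $u_0=\chi$ and $u_a=\omega_a^2\x_a^2$, for which $C=\sum_{a=0}^su_a$, and we
introduce the positive numbers
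\begin{equation}
\rho_0=1+\frac{\nu}{\omega_0}\,,\qquad \rho_a=l_a+\frac{d_a}{2}\,,\qquad
\sigma=\sum_{a=0}^s\omega_a\rho_a=\nu+\omega_0+\Lambda+\frac\Omega2\,.
\end{equation}
For $a\ge1$ we have $\Delta({\cal Y}u_a)=4\omega_a^2\rho_a{\cal Y}$, and the
shift $l_a\to l_a+2$ increases the expression (\ref{tau}) by $4\omega_a\sigma$.
This gives
\begin{equation}\label{Tu}
T_lu_a=4\omega_a(\sigma u_a-\omega_a\rho_aC)\,.
\end{equation}
The same formula follows for $a=0$ from
$u_0=1-\omega_0\sum_{a=1}^su_a/\omega_a$.

We look for eigenfunctions that are products of quadrics,
\begin{equation}\label{F}
F=\prod_{\alpha=1}^Nq(z_\alpha)\,,\qquad
q(z)=\sum_{a=0}^s\frac{u_a}{1-\omega_az}\,.
\end{equation}
Let $e_a=1/\omega_a$ and $p_a(z)=1/(e_a-z)$. Then
$S(z)\equiv\sum_{a=0}^sp_a(z)u_a=[q(z)-C]/z$, and Eq.~(\ref{Tu}) yields
\begin{equation}\label{Tq}
T_l\,q(z)=\frac4z\left[\sigma q(z)-C\sum_{a=0}^s\rho_ap_a(z)\right].
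\end{equation}
The component of $\nabla q$ in the block $a$ is $2(p_a-p_0)\omega_a\x_a$.
Marking with a prime the quantities evaluated at $z'$, and using
$p_ap_a'=(p_a-p_a')/(z-z')$, we find
\begin{align}
\tfrac14G(q,q')&=C\sum_{a=0}^su_a(p_a-p_0)(p_a'-p_0')-(S-p_0C)(S'-p_0'C)
\nonumber\\
&=C\,\frac{S-S'}{z-z'}-SS'
=\frac{C\,q}{z'(z-z')}+\frac{C\,q'}{z(z'-z)}-\frac{q\,q'}{zz'}\,.\label{Gq}
\end{align}
Equations (\ref{prod}), (\ref{Tq}) and (\ref{Gq}) combine into
\begin{align}
\frac{T_lF}{F}={}&4\sigma\sum_\alpha\frac1{z_\alpha}
+8\sum_{\alpha<\beta}\frac1{z_\alpha z_\beta}\nonumber\\
&-\sum_\alpha\frac{4C}{z_\alpha\,q(z_\alpha)}
\left[\sum_{a=0}^s\rho_ap_a(z_\alpha)
-\sum_{\beta\ne\alpha}\frac{2}{z_\alpha-z_\beta}\right].
\end{align}
Therefore $F$ is an eigenfunction whenever the roots $z_\alpha$ obey the
quantization conditions
\begin{equation}\label{bethe}
\sum_{a=0}^s\frac{\omega_a\rho_a}{1-\omega_az_\alpha}
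=\sum_{\beta\ne\alpha}\frac{2}{z_\alpha-z_\beta}\,,\qquad\alpha=1,\dots,N\,.
\end{equation}

These are solved by the argument of Stieltjes \cite{Sz}. The points
$e_0,\dots,e_s$ divide the positive axis into $s$ intervals between consecutive
points and two outer ones. For $a\ge1$, let $I_a$ be the interval adjacent to
$e_a$ on the side facing $e_0$. This labels each of the $s$ inner intervals
once. Choose {\em radial} quantum numbers $r_a=0,1,2,\dots$ and place $r_a$
ordered roots in $I_a$, so that $N=r_1+\dots+r_s$. Equations (\ref{bethe}) give
the critical points of
\begin{equation}
U=-\sum_\alpha\sum_{a=0}^s\rho_a\ln|z_\alpha-e_a|
-2\sum_{\alpha<\beta}\ln|z_\alpha-z_\beta|\,,
\end{equation}
whose Hessian,
\begin{equation}\label{J}
J_{\alpha\alpha}=\sum_{a=0}^s\rho_a\,p_a(z_\alpha)^2
+\sum_{\beta\ne\alpha}\frac2{(z_\alpha-z_\beta)^2}\,,\qquad
J_{\alpha\beta}=-\frac2{(z_\alpha-z_\beta)^2}\,,
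\end{equation}
is positive definite. The allowed configurations form a bounded convex set, at
whose boundary $U\to+\infty$. Hence there is exactly one solution for each
$r=(r_1,\dots,r_s)$, namely the minimum of $U$. It determines the energy level
\begin{equation}\label{E}
E_{r,l}^2=M^2+m\Omega+\tau(l)+4\sigma\sum_\alpha\frac1{z_\alpha}
+8\sum_{\alpha<\beta}\frac1{z_\alpha z_\beta}\,.
\end{equation}
We denote $n_a=2r_a+l_a$. The {\em main} quantum number $n=n_1+\dots+n_s$ is
the degree of ${\cal Y}F$.

To normalize these solutions we pass to the variables $v_0=\chi$ and
$v_a=\omega_0\omega_a\x_a^2$, which range over the simplex $\Sigma$ defined by
$v_a\ge0$ and $\sum_{a=0}^sv_a=1$. Then $F=\omega_0^{-N}{\cal F}$, where
${\cal F}=\prod_\alpha\sum_{a=0}^sp_a(z_\alpha)v_a$. Integration over the
angles leaves
\begin{equation}\label{int}
\int_Dd^dx\,w\,|{\cal Y}F|^2=
\frac{2^{-s}\,\omega_0^{-n-d/2}}{\prod_{a=1}^s\omega_a^{\rho_a}}
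\int_\Sigma dv_1\cdots dv_s\,{\cal F}^2\prod_{a=0}^sv_a^{\rho_a-1}\,.
\end{equation}
We use two published results, which hold for distinct real $e_a$, positive
$\rho_a$ and the solutions of Eqs.~(\ref{bethe}) described above.
\begin{itemize}
\item[(i)] The polynomials ${\cal F}$ with different $r$ are orthogonal on
$\Sigma$ with the weight $\prod_av_a^{\rho_a-1}$. This is the even-parity case
of Theorem 4 of Ref.~\cite{V}, whose parameters are $\rho_a-\frac12$ and whose
squared coordinates are our $v_a$.
\item[(ii)] Declare the monomials $\prod_av_a^{j_a}$ orthogonal, with squared
norms $\prod_aj_a!\,\Gamma(\rho_a+j_a)/\Gamma(\rho_a)$. Then the squared norm
of ${\cal F}$ is $\det J$, understood as 1 if $N=0$. This is the
Richardson-Gaudin formula, Theorem 2 of Ref.~\cite{Sk}, for the highest weights
$-\rho_a$.
\end{itemize}
In order to relate (ii) to our integral, regard the $v_a$ as independent and
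consider ${\cal K}=\sum_{a=0}^s(v_a\partial_{v_a}^2+\rho_a\partial_{v_a})$.
The identity for $p_ap_a'$ used above gives
\begin{equation}
\frac{{\cal K}{\cal F}}{\cal F}=\sum_\alpha
\frac{\sum_a\rho_ap_a(z_\alpha)-\sum_{\beta\ne\alpha}2/(z_\alpha-z_\beta)}
{\sum_ap_a(z_\alpha)v_a}=0\,,
\end{equation}
so that $e^{-{\cal K}}{\cal F}={\cal F}$. Now $e^{-{\cal K}}$ sends $v_a^j$ to
the Laguerre polynomial $(-1)^jj!\,L_j^{\rho_a-1}(v_a)$. It is therefore an
isometry from the scalar product of (ii) to that of the measure
$\prod_av_a^{\rho_a-1}e^{-v_a}dv_a/\Gamma(\rho_a)$ on the positive orthant.
Thus the integral of ${\cal F}^2$ with this measure is $\det J$. Since
${\cal F}$ is homogeneous of degree $N$ and $2N+\sum_{a=0}^s\rho_a=k+n+1$,
integrating out $\sum_av_a$ gives
\begin{equation}\label{int2}
\int_\Sigma dv_1\cdots dv_s\,{\cal F}^2\prod_{a=0}^sv_a^{\rho_a-1}
=\frac{\det J}{\Gamma(k+n+1)}\prod_{a=0}^s\Gamma(\rho_a)\,.
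\end{equation}
From Eqs.~(\ref{sp}), (\ref{int}) and (\ref{int2}) we obtain the normalized
modes
\begin{equation}\label{modes}
\phi^{(+)}_{r,l(\lambda)}(t,\x)={\cal N}_{r,l}\,\chi^{k/2}\,{\cal Y}
\prod_{\alpha=1}^N\left(\frac{\chi}{1-\omega_0z_\alpha}
+\sum_{a=1}^s\frac{\omega_a^2\x_a^2}{1-\omega_az_\alpha}\right)e^{-iE_{r,l}t}\,,
\end{equation}
with
\begin{equation}\label{N}
{\cal N}_{r,l}=\left[\frac{2^{s-1}}{E_{r,l}\det J}\,
\frac{\omega_0^{\,n+d/2}\,\Gamma(k+n+1)}{\Gamma(k+1-\frac d2)}
\prod_{a=1}^s\frac{\omega_a^{\,l_a+d_a/2}}{\Gamma(l_a+\frac{d_a}2)}
\right]^{\frac12}.
\end{equation}

Modes with different ${\cal Y}$ are orthogonal by angular integration, and those
with the same ${\cal Y}$ by (i). For a given ${\cal Y}$ we have found
$\binom{N+s}{s}$ orthogonal polynomials of degree at most $N$ in
$u_1,\dots,u_s$, and this number is the dimension of the space of such
polynomials. Every polynomial in $\x$ is a sum of harmonics ${\cal Y}$
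multiplied by polynomials in $u_1,\dots,u_s$. Finally, the polynomials are dense
in $L^2(D,w\,d^dx)$ because $D$ is bounded. This proves our main result:
{\em the modes (\ref{modes}) form a complete orthonormal system of positive
frequency, the operator $H$ is essentially self-adjoint on the regular
functions, and Eq.~(\ref{E}) gives all its eigenvalues.} Apart from accidental
coincidences, the degeneracy of $E_{r,l}$ is the number of independent
harmonics ${\cal Y}$ with the given $l_a$.

Two cases were left aside. The first is $\omega_0=\omega_b$ for some $b\ge1$,
which includes AdS. As $\omega_0\to\omega_b$ the interval $I_b$ shrinks. We
write its roots as $z_\alpha=e_b+(e_0-e_b)\zeta_\alpha$ and multiply their
equations by $e_0-e_b$. The system (\ref{bethe}) is then smooth at $e_0=e_b$,
where it splits into two Stieltjes problems. The $\zeta_\alpha$ obey
\begin{equation}
\frac{\rho_0}{1-\zeta_\alpha}-\frac{\rho_b}{\zeta_\alpha}
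=\sum_{\beta\ne\alpha}\frac2{\zeta_\alpha-\zeta_\beta}\,,
\end{equation}
and so are the zeros of the Jacobi polynomial
$P_{r_b}^{(\rho_b-1,\,\rho_0-1)}(1-2\zeta)$. The other roots obey
Eqs.~(\ref{bethe}) with $e_0$ and $e_b$ merged into one point of weight
$\rho_0+\rho_b+2r_b$. The Hessians $J'$ and $J''$ of these two problems are
positive definite, so the implicit function theorem and the uniqueness of the
solution show that the roots converge. Equation (\ref{E}) then holds with $r_b$
roots equal to $e_b$. In Eqs.~(\ref{modes}) and (\ref{N}) the powers of
$e_0-e_b$ cancel up to a sign. The factors of these $r_b$ roots are replaced by
$\omega_0^{-1}[u_0/(1-\zeta_\alpha)-u_b/\zeta_\alpha]$, and $\det J$ by
$\det J'\det J''$. The eigenvalue equation and the orthonormality pass to the
limit, and the same counting proves completeness.

The second case is $\omega_0=0$, the anisotropic version of the {\em normal} RO
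of Ref.~\cite{C}. Here $D={\mathbb R}^d$, the space sections are elliptic
paraboloids, and
\begin{gather}
ds^2=(1+\bxi^2)\,dt^2-d\x^2-(\bxi\cdot d\x)^2\,,\\
H=M^2-\Delta+M^2\bxi^2-\sum_{i<j}(\xi^i\partial_j-\xi^j\partial_i)^2\,.
\end{gather}
The rotator of the central models has thus become an asymmetric top. The term
$a=0$ of Eqs.~(\ref{bethe}) is $(\nu+\omega_0)/(1-\omega_0z_\alpha)$. It is
smooth at $\omega_0=0$, where it equals $M$, while its contribution to $J$
vanishes. The corresponding term $M\sum_\alpha z_\alpha$ of $U$ confines the
roots in the interval that has become unbounded. Hence there is again a unique
nondegenerate solution for each $r$, to which the roots converge. Equations
(\ref{E}), (\ref{modes}) and (\ref{N}) hold with $\nu=m=M$ and
\begin{equation}
\chi^{k/2}\to e^{-M\x\cdot\bxi/2}\,,\qquad
\frac{\omega_0^{\,n+d/2}\,\Gamma(k+n+1)}{\Gamma(k+1-\frac d2)}\to M^{n+d/2}\,.
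\end{equation}
Orthonormality follows by dominated convergence, since
$w\le e^{-M\x\cdot\bxi}$. Completeness follows from the density of the
polynomials for a Gaussian weight. The main result therefore holds for all
$\omega_0\ge0$.

We turn to the nonrelativistic limit. In natural units it is $M\to\infty$, with
$\omega_0,\dots,\omega_s$, the quantum numbers and $\sqrt M\,\x$ kept fixed.
If $\omega_a\ne\omega_0$, we write the roots in $I_a$ as
$z_\alpha=e_a+(1-\omega_0/\omega_a)\zeta_\alpha/\nu$ and multiply their
equations by $(1-\omega_0/\omega_a)/\nu$. The system is smooth at $1/\nu=0$,
where it reduces, separately in each interval, to
\begin{equation}
1-\frac{\rho_a}{\zeta_\alpha}
=\sum_{\beta\ne\alpha}\frac2{\zeta_\alpha-\zeta_\beta}\,.
\end{equation}
The solution consists of the zeros of $L_{r_a}^{\rho_a-1}$, whose sum is
$r_a(r_a+\rho_a-1)$. It is nondegenerate, so the implicit function theorem gives
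\begin{equation}
\sum_{z_\alpha\in I_a}\frac1{z_\alpha}=r_a\omega_a
-\frac{\omega_a(\omega_a-\omega_0)}{\nu}\,r_a(r_a+\rho_a-1)+O(\nu^{-2})\,.
\end{equation}
This is also true when $\omega_a=\omega_0$, since then these roots equal $e_a$.
We insert it in Eq.~(\ref{E}) and use
$4r_a(r_a+\rho_a-1)=(n_a-l_a)(n_a+l_a+d_a-2)$. With
$\eta=\sum_{a=1}^s\omega_an_a$, the result is
\begin{gather}
E_{r,l}^2=M^2+m\Omega+\eta(\eta+\Omega+2\nu)+{\cal R}+O(M^{-1})\,,\label{E2}\\
{\cal R}=\sum_{a=1}^s\omega_a(\omega_a-\omega_0)
\left[l_a(l_a+d_a-2)-n_a(n_a+d_a)\right].
\end{gather}
For $s=1$ the remainder is absent, as one sees by applying (\ref{T}) to the
leading term ${\cal Y}u_1^N$. Equation (\ref{E2}) then becomes
$E^2=M^2+\hat\omega^2(n^2+2kn+kd)+(\omega^2-\hat\omega^2)\,l(l+d-2)$, which is
the spectrum of Ref.~\cite{C}. For any $s$, using $\nu=M+O(M^{-1})$ and
restoring $c$, we get
\begin{equation}
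E_{r,l}=Mc^2+\sum_{a=1}^s\omega_a\left(n_a+\frac{d_a}2\right)
+\frac{4{\cal R}+\Omega(2d\omega_0-\Omega)}{8Mc^2}+O(c^{-4})\,.
\end{equation}
In the same limit $\psi\to e^{-M\x\cdot\bxi/2}$, and the factor of a root in
$I_a$ tends to a multiple of $1-M\omega_a\x_a^2/\zeta_\alpha$. (For
$\omega_a=\omega_0$ this is the usual limit from Jacobi to Laguerre
polynomials.) Up to normalization, the space part of the mode becomes
\begin{equation}
{\cal Y}\prod_{a=1}^se^{-M\omega_a\x_a^2/2}\,
L_{r_a}^{l_a+d_a/2-1}(M\omega_a\x_a^2)\,.
\end{equation}
Thus, {\em for every $\omega_0\ge0$, the levels and the modes tend to those of
the NRHO with the frequencies $\omega_1,\dots,\omega_s$.}

It remains to ask whether other backgrounds could be solved in the same way.
Take any smooth static metric near a nondegenerate minimum of $g_{00}$. After
an affine change of the space coordinates and a rescaling of time, we have
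$h_{ij}(0)=\delta_{ij}$ and $A=1+\bxi^2+O(|\x|^3)$, which defines its
frequencies. We say that the model is of {\em polynomial type} if there is a
smooth function $f$, with a nondegenerate minimum $f(0)=0$, that has the
following property. For each of two different positive masses there is a real
number $m$ such that $e^{mf}He^{-mf}$ preserves the spaces of polynomials of
degree at most 0, 1 and 2. By Eq.~(\ref{T}), our models have this property for
all masses, with $f=-(2\omega_0)^{-1}\ln\chi$, or $f=\frac12\x\cdot\bxi$ if
$\omega_0=0$. We shall prove the converse: {\em unless the numbers $1/\omega_a$
are proportional to positive integers not exceeding $2d^2$, a model of
polynomial type has the metric (\ref{ds}) near the origin, for some real
$\omega_0$.} No symmetry or separability is assumed.

We start from
\begin{equation}
e^{mf}He^{-mf}F=-LF+2m\,G(f,F)+\left[mLf-m^2G(f,f)+M^2A\right]F\,.
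\end{equation}
The choice $F=1$ shows that the bracket is constant for both masses. As $A$ is
not constant, the two values of $m$ are different and nonzero. The two relations
can then be solved for $Lf$ and $G(f,f)$, which are affine functions of $A$.
Taking $F=x^i$ for both masses, we see that $G\nabla f$ is affine in $\x$.
Taking $F=x^ix^j$, we see that the $G^{ij}$ are polynomials of degree at most 2.

Since $G(f,f)$ vanishes at the origin, we can rescale $f$ so that $G(f,f)=A-1$.
The Hessian of $f$ at the origin is then the positive square root of the matrix
of the form $\bxi^2$. Hence
\begin{equation}
G\nabla f=\bxi\,,\qquad A=1+\Xi f\,,\qquad Lf=\Omega+\Xi\ln\mu\,.
\end{equation}
Call $d\omega_0$ the slope of $Lf$ as a function of $A$. Then
$\Xi(\ln\mu-d\omega_0f)=0$. A smooth function annihilated by $\Xi$ is constant,
because the backward flow of $\bxi$ converges to the origin. Therefore
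$\mu=\chi^{-d/2}$, where now $\chi$ stands for $e^{-2\omega_0f}$. The
definitions of $\mu$ and $G$ give $\mu^2\det G=A^{d-1}$. Introducing
$K=G+\bxi\bxi^T$ and using $\bxi^TG^{-1}\bxi=A-1$, we obtain
\begin{equation}\label{dets}
\det G=\chi^dA^{d-1}\,,\qquad \det K=\chi^dA^d\,,\qquad K\nabla f=A\,\bxi\,.
\end{equation}
Both determinants are polynomials of degree at most $2d$, so $A$ and $\chi^d$
are rational functions.

If $\omega_0=0$, then $A^d=\det K$ forces $A$ to be a polynomial of degree at
most 2. Hence $A=1+\bxi^2$ and $f=\frac12\x\cdot\bxi$.

If $\omega_0\ne0$, write $\chi^d=\prod_\gamma P_\gamma^{\kappa_\gamma}$, with
distinct irreducible polynomials normalized by $P_\gamma(0)=1$ and with nonzero
integers $\kappa_\gamma$. Then
\begin{equation}\label{AB}
A=1-\frac1{2d\omega_0}\sum_\gamma\kappa_\gamma\frac{\Xi P_\gamma}{P_\gamma}
=\frac{B}{\prod_\gamma P_\gamma}
\end{equation}
for a polynomial $B$. If $P_\gamma$ divided $\Xi P_\gamma$, the quotient would
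be a constant vanishing at the origin, and $P_\gamma$ would be constant. So no
$P_\gamma$ divides $B$. From
\begin{equation}
\det K=B^d\prod_\gamma P_\gamma^{\kappa_\gamma-d}\,,\qquad
\det G=B^{d-1}\prod_\gamma P_\gamma^{\kappa_\gamma-d+1}
\end{equation}
we deduce that $\kappa_\gamma\ge d$ and $\deg B\le2$. Moreover,
$\kappa_\gamma\le d(\kappa_\gamma-d+1)$, so $\chi^d$ is a polynomial of degree
at most $2d^2$.

Suppose that $\deg B\le1$, and restrict all the functions to a coordinate axis
of frequency $\omega_a$. There $A=1+\omega_a^2x^2+\dots$ is nonconstant and has
a critical point, so it is not a quotient of two affine functions. The
denominator in (\ref{AB}) must then have degree at least 2 on the axis, and
$A\to0$ as $x\to\infty$. The first form in (\ref{AB}) gives instead the limit
$1-\omega_aN_a/(2d\omega_0)$, where $N_a\le2d^2$ is the degree of $\chi^d$ on
the axis. It follows that $1/\omega_a=N_a/(2d\omega_0)$ for every $a$, which is
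the excluded case. Consequently $\deg B=2$, and the bound on the degree of
$\det K$ forces $\kappa_\gamma=d$ for all $\gamma$. Now
$\chi=\prod_\gamma P_\gamma$, and $\det G=B^{d-1}\chi$ gives $\deg\chi\le2$.
Its Taylor expansion identifies it as $\chi=1-\omega_0\,\x\cdot\bxi$.

For every $\omega_0$ we have thus found $\nabla f=\bxi/\chi$ and $A=C/\chi$, so
that Eqs.~(\ref{dets}) give $K\bxi=C\bxi$ and $\det K=C^d$. Decompose
$K={\bf 1}+K_1+K_2$ and $C=1+C_2$ into homogeneous parts. The quadratic terms of
the first relation give $K_1\bxi=0$. Writing $K_1^{ij}=c_{ijp}\,\xi^p$, we see
that $c_{ijp}$ is symmetric in its first two indices and antisymmetric in the
last two, and therefore vanishes. By scaling $\x$, the second relation becomes
$\det({\bf 1}+yK_2)=(1+yC_2)^d$ for all $y>0$. All the eigenvalues of the
symmetric matrix $K_2$ are then equal to $C_2$, and $K=C\,{\bf 1}$. Hence $A$
and $G$ are those of Eq.~(\ref{G}), and $h=AG^{-1}$ gives the metric (\ref{ds}),
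as claimed.

Some exception on the frequencies is needed. For example, the central metric
$ds^2=dt^2/P-d\x^2/P^2$, with $P=1-\omega^2\x^2$, has $G=P\,{\bf 1}$ and is not
of the form (\ref{ds}). Yet it is of polynomial type, with $\psi=P^{k/2}$ and
$k(k-2d+1)\omega^2=M^2$. We have not classified the models at the exceptional
ratios. Nor have we studied the spectra for $\omega_0<0$, where $w$ decreases
like a power and only finitely many polynomial modes are normalizable. For all
the other frequency ratios, the metrics (\ref{ds}) with $\omega_0\ge0$ are
exactly the members of the polynomial-type family whose polynomial modes are
all normalizable, and their spectrum is completely given by
Eqs.~(\ref{bethe}) and (\ref{E}).

\end{document}
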